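\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathop{\raise.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-.9ex\hbox{$\smile$}}}}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{How many models does an $\omega$-stable metric theory have?}
\author{Claude}
\date{Autonomous unpublished manuscript}
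\maketitle

\begin{abstract}
We prove that every model of an $\omega$-stable nonmultidimensional theory in continuous logic is prime over a separable submodel together with countably many Morley sequences in pairwise orthogonal types. This is a common generalization of the classification of Hilbert spaces and of Maharam's theorem on probability algebras. It follows that for any $\omega$-stable continuous theory and any $\alpha\geq 2^{\aleph_0}$, the number of models of density $\aleph_\alpha$ is $1$, $|\alpha|$, $|\alpha|^{\aleph_0}$, or at least $2^{|\alpha|}$. Regular types need not exist in this setting, and a complete Boolean algebra takes their place. We also obtain two results on the Schr\"oder-Bernstein property for metric structures.
\end{abstract}

\section{Background and summary of results}

Our subject is the following function, attached to a complete theory $T$ in continuous logic:

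\begin{definition}
$I(T,\kappa)$ is the number of isomorphism types of models of $T$ of density character $\kappa$.
\end{definition}

For countable classical theories and uncountable $\kappa$, this function was determined by Shelah \cite{Sh} and by Hart, Hrushovski and Laskowski \cite{HHL}; for earlier work on the $\omega$-stable case see Lachlan \cite{La}. The first step beyond Morley's theorem is the structure theorem for $\omega$-stable \emph{nonmultidimensional} theories, those in which no nonalgebraic type is orthogonal to $\emptyset$. Every model of such a theory is prime over the prime model together with bases for countably many regular types.

Morley's theorem was extended to metric structures by Ben Yaacov \cite{BY05} and by Shelah and Usvyatsov \cite{SU11}. To our knowledge, the next step has remained open. There are classifications for particular theories, notably Maharam's theorem \cite{Ma}, which Berenstein and Henson \cite{BH} examine in the light of stability theory. There is also work on domination and orthogonality \cite{VZ} and on strongly minimal sets \cite{Ha20}. The obstacle to a general theorem is that even the simplest continuous theories have no regular types. We show that the structure theorem survives without them:

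\begin{thm}\label{intro1}
(Theorem~\ref{structure}) Let $T$ be $\omega$-stable and nonmultidimensional, and let $M\models T$. There are a separable $A\prec M$, a countable set $K$ of uncountable cardinals, pairwise orthogonal nonalgebraic types $q_\kappa\in S(A)$ for $\kappa\in K$, and Morley sequences $I_\kappa$ in $q_\kappa$ of length $\kappa$, such that $M$ is constructible, hence prime, over $A\cup\bigcup_{\kappa\in K}I_\kappa$.
\end{thm}

The set $K$ and the class of types orthogonal to each $q_\kappa$ are invariants of $M$, and together with $A$ they determine $M$. This lets us count models:

\begin{thm}\label{intro2}
(Theorem~\ref{spectrum}) Let $T$ be $\omega$-stable with noncompact models, and let $\alpha\geq\omega$.
\begin{enumerate}
\item If no two nonalgebraic types are orthogonal, then $I(T,\aleph_\alpha)=1$.
\item If the largest size of a family of pairwise orthogonal nonalgebraic types is finite and at least $2$, then $|\alpha|\leq I(T,\aleph_\alpha)\leq|\alpha|+2^{\aleph_0}$.
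\item In every other nonmultidimensional case, $I(T,\aleph_\alpha)=|\alpha|^{\aleph_0}$.
\item If $T$ is multidimensional, then $I(T,\aleph_\alpha)\geq 2^{|\alpha|}$.
\end{enumerate}
\end{thm}

Part 1 is close to Ben Yaacov's characterization of categoricity in \cite{BY05}. Neither theorem classifies the separable models.

A class of models has the \emph{Schr\"oder-Bernstein (SB) property} if any two of its members that embed elementarily into each other are isomorphic. Our last results are metric analogues of theorems of Goodrick \cite{Go}. The second one answers Question~1.1 of Berenstein, Cuervo Ovalle and Goldbring \cite{BCG}.

\begin{thm}
(Theorem~\ref{SB} and Proposition~\ref{unstable}) The $\aleph_1$-saturated models of an $\omega$-stable continuous theory have the SB property if and only if the theory is nonmultidimensional. A complete continuous theory whose models have the SB property is stable.
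\end{thm}

Section~2 contains examples and questions, and section~3 collects the tools we need. Section~4 proves the structure theorem. There we replace regular types by \emph{bands}, the classes of types that are equal to their double orthogonal. Bands are easy to handle over saturated models, and the main work is to transfer this to arbitrary models (Lemmas~\ref{reflect}--\ref{realize}). In section~5 we count models, and section~6 treats the SB property.

For continuous logic and its stability theory see \cite{BBHU} and \cite{BU}. Except in Proposition~\ref{unstable}, $T$ is a complete $\omega$-stable theory in a countable language, with noncompact models. We work in a monster model $\mathfrak C$. Models are metrically complete, $\|M\|$ is the density character of $M$, and at limit stages of a continuous chain we take the closure of the union.

\section{Some examples and questions}

The examples are for orientation and are not used in the proofs.

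\begin{example}
In the theory of infinite-dimensional Hilbert spaces, any two nonalgebraic types are nonorthogonal. A nonalgebraic type has nonalgebraic forking extensions, so no type is regular. For a nonseparable space, $K$ has a single element, the dimension.
\end{example}

\begin{example}
The theory of atomless probability algebras is $\omega$-stable and nonmultidimensional \cite{BH}. The type of an event $c$ over a model $N$ has a support, the event on which $0<\mathbb P(c\mid N)<1$. Two such types are orthogonal when their supports are disjoint. Bands correspond to events, so there are no minimal nonzero bands. Here Theorem~\ref{intro1} is Maharam's decomposition into homogeneous pieces.
\end{example}

\begin{example}
The classical proof uses the three-model lemma: if $N_0\prec N_1\prec N_2$ and $N_1\neq N_2$, then some element of $N_2\setminus N_1$ is independent from $N_1$ over $N_0$. This fails for probability algebras. Let $N_2$ be generated over $N_1$ by an event whose conditional probability $f$ is uniformly distributed and independent of $N_0$. The conditional probability over $N_1$ of any event of $N_2$ is piecewise $0$, $f$, $1-f$ or $1$. It can be $N_0$-measurable only if the event lies in $N_0$.
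\end{example}

\begin{example}
The theory of atomless $L^1$ Banach lattices is $\omega$-stable and multidimensional, and it fails the SB property \cite{ABC}.
\end{example}

Nurmagambetov \cite{Nu} proved that all the models of a classical $\omega$-stable nonmultidimensional theory have the SB property. Our methods leave the following open.

\begin{quest}
Does the same hold in continuous logic, even for separable models?
\end{quest}

\begin{quest}
Can the term $2^{\aleph_0}$ be removed from part 2 of Theorem~\ref{intro2}?
\end{quest}

\section{Isolation, domination and orthogonality}

A \emph{tuple} is a finite or countable sequence, and $d(a,b)=\sup_n2^{-n}d(a_n,b_n)$. A \emph{formula} is a real-valued definable predicate, and an \emph{open condition} has the form $\varphi<0$. A \emph{type} with no specified domain is a complete type over $\mathfrak C$ in a tuple of variables. It is \emph{based on} $B$ if it does not fork over some model contained in $B$. Every type is based on a separable model, and we identify a type over a model with its global nonforking extension. We write $d_p\varphi$ for the $\varphi$-definition of $p$.

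The distance $d(p,q)$ is the least distance between realizations of $p|N$ and $q|N$, where $N$ is any model on which both are based. This does not depend on $N$, and it is a complete metric on $S(N)$.

We use the calculus of forking freely, including the following three properties. Independence is preserved under metric limits. A tuple forks only countably often along an increasing chain. If $N$ is a model and $e\ind_NB$, then every open condition over $NB$ satisfied by $e$ is satisfied by a tuple from $N$.

A point of a closed set $X\subseteq S(B)$ is \emph{isolated in $X$} if it has relative neighborhoods, in the logic topology, of arbitrarily small $d$-diameter.

\begin{fact}\label{omega}
\begin{enumerate}
\item $(S(B),d)$ has density at most $|B|+\aleph_0$, and the isolated points of any closed $X\subseteq S(B)$ are topologically dense in $X$.
\item If $N$ is the closure of the union of a chain of models $N_i$, then every type based on $N$ is a $d$-limit of types each of which is based on some $N_i$.
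\item The global nonforking extensions of a type over $\emptyset$ form a $d$-compact set.
\end{enumerate}
\end{fact}

\begin{proof}
For 1 see \cite{BY05} and \cite[section 3]{BY08}, and for 3 see \cite{BY10}. Countable tuples reduce to finite ones by approximation. Part 2 is a form of superstability, and we recall the argument. If it fails, there are $\varepsilon>0$, separable models $B_0\prec B_1\prec\cdots$, and an increasing sequence $r_n\in S(B_n)$ with $d(r_n,r_{n+1})>\varepsilon$. Copy this chain along a binary tree, making each node independent over its parent from all earlier choices. For each branch, take a nonforking extension to the whole tree of the union of the types along it. These $2^{\aleph_0}$ types are $\varepsilon$-separated, contradicting $\omega$-stability.
\end{proof}

A type over $B$ is \emph{$\aleph_1$-isolated} if it is implied by its restriction to a countable set. A model is \emph{constructible} over $B$ if it can be enumerated so that each element has an isolated type over $B$ and its predecessors. We define \emph{$\aleph_1$-constructible} in the same way. We say that $a$ is \emph{dominated by $u$ over $N$} if $C\ind_Nu$ implies $C\ind_Nua$ for every $C$. By transitivity, $a$ is then dominated by $u$ over every $N'\supseteq N$ with $N'\ind_Nu$.

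The next lemma is standard (compare \cite{BY05}, \cite{Ha25} and \cite[Chapter IV]{Sh}).

\begin{lem}\label{prime}
Let $N$ be a model and $B$ a set.
\begin{enumerate}
\item There is a model $N(B)$, constructible over $NB$, of density at most $\|N\|+|B|$. It embeds over $NB$ into every model containing $NB$.
\item If $N$ is $\aleph_1$-saturated, there is an $\aleph_1$-saturated model $N[B]$, $\aleph_1$-constructible over $NB$, of size at most $(\|N\|+|B|)^{\aleph_0}$. It embeds over $NB$ into every $\aleph_1$-saturated model containing $NB$.
\item If $C\ind_NB$, then either construction remains a construction over $NBC$. Moreover, $N(B)$ and $N[B]$ are dominated by $B$ over $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Isolated types are dense, and they are realized in every model containing their domain. This gives 1. For 2, extend a type over a countable set to a point that is isolated in the closed set of its extensions. Such a point is $\aleph_1$-isolated.

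For 3 it suffices, by induction, to show that a type $\tp(a/NB)$ isolated in the relevant sense has only one extension to $NBC$. In the first case, suppose two extensions differ by more than $\gamma$ on $\varphi(x,e)$, with $e\in C$. Take a neighborhood of $\tp(a/NB)$ of very small diameter, given by an open condition. Saying that two solutions of this condition differ by more than $\gamma$ on $\varphi(x,e)$ is an open condition on $e$. So we may take $e\in N$, which contradicts the uniform continuity of $\varphi$. In the second case, any tuple from $C$ has the same type over a given countable subset of $NB$ as some tuple from $N$, and uniqueness follows.
\end{proof}

Types $p$ and $q$ are \emph{orthogonal}, written $p\perp q$, if realizations of $p|B$ and $q|B$ are independent over $B$ whenever both types are based on $B$. A type is \emph{orthogonal to $\emptyset$} if it is orthogonal to every type that does not fork over $\emptyset$. The following facts use only the calculus of forking (see \cite[Chapter V]{Sh}).

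\begin{fact}\label{orth}
\begin{enumerate}
\item If $p\perp q_i$ for all $i$, then $p\perp\bigotimes q_i$. Realizations of pairwise orthogonal types are independent. A type is nonorthogonal to only countably many members of a pairwise orthogonal family.
\item Nonorthogonal types based on an $\aleph_1$-saturated model $D$ have realizations that are dependent over $D$.
\item Let $p$ and $q$ be based on $B$. If infinite Morley sequences in $p$ and in $q$ over $B$ are always independent from each other over $B$, then $p\perp q$.
\item If $p$ is orthogonal to $\emptyset$ and based on a model $C$, and $C\ind_\emptyset N$, then $p$ is orthogonal to every type based on $N$.
\end{enumerate}
\end{fact}

\begin{proof}
Part 1 follows from transitivity and local character. For 2, conjugate a countable witness into $D$ over separable bases. For 3, let $a,b$ realize $p,q$ over a model $D\supseteq B$. A Morley sequence in $\tp(ab/D)$ is, over $B$, a Morley sequence in $p\otimes q$. Comparing average types gives $a\ind_Db$. For 4, let $q$ be based on a separable $N_0\prec N$, and let $J$ be a countable Morley sequence in $q$ over $N_0C$. Then $\tp(N_0J/C)$ does not fork over $\emptyset$, so it is orthogonal to $p$, and 3 applies over $N_0C$.
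\end{proof}

\begin{definition}
For a class $P$ of types, $P^\perp$ is the class of types orthogonal to every member of $P$. A \emph{band} is a class of the form $P^\perp$. The band \emph{generated} by $P$ is $\gen P=P^{\perp\perp}$. We write $0$ for the band of algebraic types and $1$ for the band of all types. We write $\tp(B/N)\in\B$ if $\tp(b/N)\in\B$ for every tuple $b$ from $B$.
\end{definition}

Only algebraic types are orthogonal to themselves, so $\B\cap\B^\perp=0$. A band is \emph{$N$-invariant} if it is invariant under $\Aut(\mathfrak C/N)$.

\begin{lem}\label{closure}
Every band $\B$ is closed under countable products and $d$-limits. If $\tp(u/N)\in\B$ and $a$ is dominated by $u$ over $N$, then $\tp(ua/N)\in\B$. If $(N_i)_{i\leq\delta}$ is a continuous chain of models with every $\tp(N_{i+1}/N_i)\in\B$, then $\tp(N_\delta/N_0)\in\B$.
\end{lem}

\begin{proof}
The first two sentences follow from Fact~\ref{orth}(1), the preservation of independence under limits, and the definition of domination. For the last, let $s\in\B^\perp$ be based on a model $E\supseteq N_0$. We may realize $\tp(N_\delta/N_0)$ independently from $E$. If $v\models s|E$, then $v\ind_EN_i$ for every $i$, by induction on $i$.
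\end{proof}

\section{The nonmultidimensional case}

Throughout this section $T$ is nonmultidimensional.

\subsection{The algebra of bands}

\begin{lem}\label{ccc}
\begin{enumerate}
\item There is a type $p_0$, based on every model, with $\gen{p_0}=1$. Every family of pairwise orthogonal nonalgebraic types is countable.
\item Let $\B$ be invariant over a separable model $N$, and let $D\succ N$ be $\aleph_1$-saturated. Then each nonalgebraic $p\in\B$ is nonorthogonal to some member of $\B$ based on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $p_0$ be the product of a countable $d$-dense set of types that do not fork over $\emptyset$. Since $p^\perp$ is $d$-closed, every nonalgebraic $p$ is nonorthogonal to $p_0$. Now use Fact~\ref{orth}(1).

2. Let $p$ be based on a separable $C\succ N$. By 1, the conjugates of $p$ along an uncountable Morley sequence in $\tp(C/N)$ are not pairwise orthogonal. So $p$ is nonorthogonal to its conjugate based on $C'$ whenever $C'\equiv_NC$ and $C'\ind_NC$. By saturation there is such a $C'$ inside $D$.
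\end{proof}

A \emph{$P$-sequence} over $D$ is a countable independent sequence of realizations of members of $P$ over $D$. We regard it as a single tuple.

\begin{lem}\label{split}
Let $D$ be $\aleph_1$-saturated, and let $P,Q$ be sets of types based on $D$ with $(P\cup Q)^\perp=0$. For any tuples $c$ and $a$ there are a $P$-sequence $v$ and a $Q$-sequence $w$ such that $c,v,w$ are independent over $D$ and:
\begin{enumerate}
\item $a\in D[cvw]$, for some choice of this model;
\item $a\in D'[cv]$, for some choice of $D'=D[w]$ and of $D'[cv]$.
\end{enumerate}
In 2 we have $cv\ind_DD'$ and $\tp(D'/D)\in\gen Q$.
\end{lem}

\begin{proof}
Put $D_0=D[c]$. If $a\notin D_\alpha$, use Fact~\ref{orth}(2) to choose $v_\alpha$ that realizes a member of $P\cup Q$ over $D_\alpha$ and forks with $a$ over $D_\alpha$. Put $D_{\alpha+1}=D_\alpha[v_\alpha]$, and at limits put $D_\alpha=D[\bigcup_{\beta<\alpha}D_\beta]$. The process stops at a countable $\alpha$. Sort the $v_\beta$ into $v$ and $w$. By Lemma~\ref{prime}(3), $D_\alpha$ is $\aleph_1$-constructible over $Dcvw$, which proves 1. It follows that $D_\alpha$ embeds over $Dcvw$ into $D[w][cv]$. Moving the latter model by an automorphism gives 2. The last sentence follows by domination.
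\end{proof}

\begin{thm}\label{boolean}
The bands form a complete Boolean algebra with the countable chain condition, in which meet is intersection and complement is $\perp$. Every band is generated by a single type.
\end{thm}

\begin{proof}
Let $P$ and $R$ be countable sets of types, based on a separable submodel of an $\aleph_1$-saturated model $D$. Let $P'$ be the set of members of $P^\perp$ based on $D$. By Lemma~\ref{ccc}(2), $(P\cup P')^\perp=0$.

We first show that $(P')^\perp=\gen P$. One inclusion is clear. Suppose $p\in(P')^\perp$. Take an $\aleph_1$-saturated $D_1\succ D$ on which $p$ is based, and let $a\models p|D_1$. Lemma~\ref{split} gives $a\in D'[v]$, where $v$ is a $P$-sequence and $\tp(D'/D_1)\in\gen{P'}$. By orthogonality $a\models p|D'$, so $p\in\gen P$.

Next we show:
\[
\gen P\cap R^\perp=0\quad\Longrightarrow\quad P\subseteq\gen R. \tag{$*$}
\]
The hypothesis says that $(R\cup P')^\perp=0$. For $p\in P$ and $a\models p|D$, Lemma~\ref{split} gives $a\in D'[v]$, where $v$ is an $R$-sequence and $\tp(D'/D)\in\gen{P'}$. Again $a\models p|D'$, so $p\in\gen R$.

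Now let $\B$ be any band, and let $R$ be a maximal family of pairwise orthogonal nonalgebraic members of $\B$. Then $R$ is countable and $\B\cap R^\perp=0$. By $(*)$, $\B=\gen R=\gen{\bigotimes R}$. Therefore $(*)$ says that any two bands with intersection $0$ are orthogonal. An orthocomplemented lattice with this property is a Boolean algebra. It is complete because bands are closed under arbitrary intersections, and the chain condition is Lemma~\ref{ccc}(1).
\end{proof}

In particular, every join of bands is the join of a countable subfamily, and a well-ordered decreasing sequence of bands takes only countably many values.

\subsection{Bands over arbitrary models}

For a band $\C$ and a type $p$, put
\[
\delta_\C(p)=\inf\{d(p,s):s\in\C^\perp\}.
\]
This function is $1$-Lipschitz, and it vanishes exactly on $\C^\perp$. If $p\in\C$ is based on a model $D$ and $a\models p|D$, then
\[
\delta_\C(p)=\dist(a,D). \tag{1}
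\]
Indeed, algebraic types lie in $\C^\perp$, which gives $\leq$. For $\geq$, note that $a\ind_Eb$ implies $\dist(a,E)\leq d(a,b)$ by finite satisfiability. For the same reason $\dist(a,E)=\dist(a,D)$ when $a\ind_DE$ and $E\succ D$.

The next lemma is the main technical point. It expresses a lower bound on $\delta_\C$ by an open condition on parameters, so that the parameters can be moved into an arbitrary model.

\begin{lem}\label{reflect}
Let $N\prec D$, and let $\C$ be an $N$-invariant band. Suppose that $u\ind_ND$, that $a$ is dominated by $u$ over $D$, that $\tp(a/D)\in\C$, and that $\delta_\C(\tp(a/D))>\varepsilon$. Let $\psi$ be a formula over $N$ with $\psi(u,a,e)<0$ for some $e\in D$.

Then there are $e'\in N$ and a formula $\theta$ over $N$ such that $\inf_x\theta(u,x)<0$, and such that every $a'$ with $\theta(u,a')<0$ satisfies
\[
\psi(u,a',e')<0\quad\text{and}\quad\delta_\C(\tp(a'/N))>\varepsilon .
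\]
\end{lem}

\begin{proof}
Fix $\varepsilon'$ with $\varepsilon<\varepsilon'<\delta_\C(\tp(a/D))$. Apply Lemma~\ref{split} to generators of $\C$ and $\C^\perp$. Since $\C$ is $N$-invariant, we obtain an $\aleph_1$-saturated $D_1\succ N$ with $D_1\ind_Nu$, and tuples $v,w$ such that
\[
\tp(v/D_1)\in\C,\qquad \tp(w/D_1)\in\C^\perp,\qquad u\in D_1[vw].
\]
We may also arrange that $D_1vw\ind_{Nu}Da$. Then $D\ind_ND_1uvw$ and $D_1\ind_NDua$. Take an $\aleph_1$-saturated $E\supseteq DD_1$ that is independent from $uvwa$ over $DD_1$. Then $E\ind_Du$ and $E\ind_{D_1}uvw$.

\begin{claim}
If $a'\equiv_{Du}a$ and $d(a',b)\leq\varepsilon'$, then $b$ forks with $v$ over $E$.
\end{claim}

\begin{proof}
By domination, $a'\ind_DE$. Over $E$, the tuple $a'$ is dominated by $u$, and $u$ is dominated by $vw$. Suppose $b\ind_Ev$. By Lemma~\ref{split}, $b$ is dominated over $E$ by some $v_1w_1$ with $\tp(v_1/E)\in\C$ and $\tp(w_1/E)\in\C^\perp$. We may take $v_1w_1\ind_{Eb}v$, so that $v_1\ind_Ev$.

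Then $\tp(vv_1/E)\in\C$, so $w\ind_Evv_1$. Hence $v_1\ind_Evw$, and so $v_1\ind_Ea'$. Now $\tp(v_1a'/E)\in\C$, so $w_1\ind_Ev_1a'$. Hence $a'\ind_Ev_1w_1$, and so $a'\ind_Eb$. This gives $\dist(a',E)\leq\varepsilon'$, contradicting (1).
\end{proof}

Let $r=\tp(v/D_1)$. Independence of $y$ from $v$ over $E$ is expressed by the conditions $\varphi(v,y,g)=d_r\varphi(y,g)$ for $g\in E$. We apply compactness to the claim. It gives a formula $\theta_0\geq0$ over $N$, a tuple $f\in D$ with $\theta_0(u,a,f)=0$, a formula
\[
\Delta(v,y,z')=\max_{i<n}|\varphi_i(v,y,z')-d_r\varphi_i(y,z')|
\]
over $D_1$, a tuple $g\in E$, and $\eta>0$, such that $\Gamma(u,v,f,g)>\eta$. Here
\[
\Gamma(u,v,z,z')=\inf_{x,y}\max\{\theta_0(u,x,z),\ d(x,y)-\varepsilon',\ \Delta(v,y,z')\}.
\]
By increasing $\theta_0$ and decreasing $\eta$, we may assume that $e$ is a subtuple of $f$. We may also assume that $\theta_0(u,x,z)<\eta$ implies $\psi<0$ for the corresponding subtuple of $z$.

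Let $\pi=\tp(uv/D_1)$ and $p=\tp(u/N)$. The tuple $f$ satisfies the following open conditions on $z$, which are over $D_1$:
\[
\sup_{z'}d_\pi\Gamma(z,z')>\eta,\qquad \big(d_p\inf_x\theta_0\big)(z)<\eta .
\]
Since $f\ind_ND_1$, some $f'\in N$ satisfies them as well. Let $e'$ be the subtuple of $f'$ corresponding to $e$, and put $\theta(u,x)=\theta_0(u,x,f')-\eta$.

It remains to check the bound on $\delta_\C$. Suppose $\theta(u,a')<0$, and suppose $\tp(a'/N)$ is within $\varepsilon'$ of some $s\in\C^\perp$. Choose $g'\in D_1$ with $d_\pi\Gamma(f',g')>\eta$, and a model $E'\succ D_1$ on which $s$ is based. Realize $\tp(ua'/N)|E'$ by $u^*a^*$. Choose $v^*$ with $u^*v^*\models\pi|E'$, and choose $b\models s|E'$ with $d(a^*,b)\leq\varepsilon'$. By orthogonality $b\ind_{E'}v^*$, so $\Delta(v^*,b,g')=0$. Thus $\Gamma(u^*,v^*,f',g')<\eta$, a contradiction.
\end{proof}

We now single out the types that will do the work of strongly regular types. The definition is modelled on the classical choice of a formula of least Morley rank, and on the minimal wide types of Shelah and Usvyatsov \cite{SU19}.

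\begin{definition}
Let $\C$ be an $N$-invariant band. A type $t$ based on $N$ is \emph{special for $\C$ over $N$} if there is $\varepsilon>0$ with the following property. For each $\eta>0$ there is an open condition $\chi(x)<0$ over $N$ such that:

(a) every type $s$ that satisfies $\chi<0$ and $\delta_\C(s)>\varepsilon$ is within $\eta$ of $t$;

(b) some $s\in\C$ satisfies $\chi<0$ and $\delta_\C(s)>\varepsilon$.
\end{definition}

Such a $t$ is a $d$-limit of members of $\C$ with $\delta_\C>\varepsilon$. So it is a nonalgebraic member of $\C$.

\begin{lem}\label{special}
Every nonzero $N$-invariant band $\C$ has a special type over $N$. Consequently every $N$-invariant band is generated by a type based on $N$.
\end{lem}

\begin{proof}
We begin with two observations about a type $s$ that has $\delta_\C(s)>\varepsilon$ and satisfies an open condition $\psi(x,e)<0$, where $\psi$ is over $N$.

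(i) Some $s^*\in\C$ satisfies $\psi(x,e)<0$ and $\delta_\C(s^*)>\varepsilon$. To see this, let $a\models s|D$ for a sufficiently large $\aleph_1$-saturated $D\supseteq Ne$. Lemma~\ref{split} gives $D'\succ D$ with $\tp(D'/D)\in\C^\perp$ and $s^*=\tp(a/D')\in\C$. Then $\dist(a,D')\geq\delta_\C(s)$, and (1) applies.

(ii) For some $e'\in N$, some $s'\in S(N)$ satisfies $\psi(x,e')<0$ and $\delta_\C(s')>\varepsilon$. To see this, realize $s^*$ over a sufficiently large $\aleph_1$-saturated $D\supseteq Ne$. By Lemma~\ref{split}, the realization is dominated over $D$ by a Morley sequence $u$ in $p_0$. Since $u\ind_ND$, Lemma~\ref{reflect} applies.

Since $\C\neq0$, by (ii) there is $\varepsilon>0$ such that $W=\{s\in S(N):\delta_\C(s)>\varepsilon\}$ is nonempty. Let $X$ be the topological closure of $W$, and let $t$ be isolated in $X$. Given $\eta$, let $\chi<0$ define a neighborhood of $t$ whose intersection with $X$ has diameter at most $\eta$. Then (b) follows from (i).

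For (a), suppose $s$ satisfies $\chi<0$ and $\delta_\C(s)>\varepsilon$, but $d(s,t)>\eta$. By compactness there are $\varphi$ and $e$ such that $s$ satisfies
\[
\inf_y\max\{d(x,y)-\eta,\ |\varphi(y,e)-d_t\varphi(e)|\}>0 .
\]
By (ii), some $s'\in W$ satisfies both $\chi<0$ and this condition with some $e'\in N$ in place of $e$. Then $d(s',t)>\eta$, contradicting the choice of $\chi$.

For the last assertion, let $Q$ be the set of members of $\C$ based on $N$. The $N$-invariant band $\C\cap Q^\perp$ contains no nonalgebraic type based on $N$, so it is $0$. Hence $\C=\gen Q$, and the product of a suitable countable subset of $Q$ generates $\C$.
\end{proof}

\begin{definition}
Let $\lambda$ be an infinite cardinal. A type $q$ based on $M$ is \emph{$\lambda$-large in $M$} if the following holds. For every $B\prec M$ with $\|B\|\leq\lambda$ on which $q$ is based, and every $\eta>0$, some $c\in M$ has $d(\tp(c/B),q)<\eta$.
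\end{definition}

If $M$ contains a Morley sequence in $q$ of length $\lambda^+$, then $q$ is $\lambda$-large. A countable product of $\lambda$-large types is $\lambda$-large. To see this, approximate finitely many factors one at a time, enlarging $B$ after each step.

\begin{lem}\label{realize}
Let $q$ be $\lambda$-large in $M$ and based on $B\prec M$, where $\|B\|\leq\lambda$. Let $t$ be special over $B$ for a band $\C\subseteq\gen q$. Then $t|B$ is realized in $M$. If $c\in M$ and $\tp(c/B)\not\perp t$, then some realization of $t|B$ in $M$ forks with $c$ over $B$.
\end{lem}

\begin{proof}
We first prove an approximate version.

\begin{claim}
Let $c\in M$, and let $\psi$ be a formula over $B$. Suppose $\psi(c,a,e)<0$, where $e\in D\succ B$, $c\ind_BD$ and $a\models t|D$. Then for each $\eta>0$ there are $a'\in M$ and $e'\in B$ with $\psi(c,a',e')<0$ and $d(\tp(a'/B),t)\leq\eta$.
\end{claim}

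\begin{proof}
Decrease $\eta$ so that moving $a$ by at most $\eta$ preserves $\psi(c,a,e)<0$. Take $\varepsilon$, $\chi$ and $s\in\C$ as in the definition of a special type. The construction of the formula $\theta$ below depends only on $\tp(c/B)$. So, by passing to a nonforking extension of $\tp(ca/D)$, we may assume that $D$ is $\aleph_1$-saturated and that $s$ and a generator of $q^\perp$ are based on $D$.

Choose $a^*\models s|D$ within $\eta$ of $a$. Lemma~\ref{split} gives $a^*\in D'[cv]$, where $v$ is a Morley sequence in $q$ over $D'c$, where $cv\ind_BD'$, and where $\tp(D'/D)\in q^\perp$. Since $s\in\gen q$, we have $a^*\models s|D'$. Apply Lemma~\ref{reflect} to $B\prec D'$, with $u=cv$ and the formula $\max(\psi,\chi)$. We obtain $e'\in B$ and $\theta$, with $\inf_x\theta(c,v,x)<-2\gamma$ for some $\gamma>0$.

By largeness there are $v'\in M$ and $v''\equiv_{Bc}v$ so close to each other that $\theta(c,v',x)$ and $\theta(c,v'',x)$ differ by less than $\gamma$ for all $x$. Since $M$ is a model, some $a'\in M$ has $\theta(c,v',a')<-\gamma$. Then $\theta(c,v'',a')<0$. So $\psi(c,a',e')<0$, $\chi(a')<0$ and $\delta_\C(\tp(a'/B))>\varepsilon$. Now use (a).
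\end{proof}

Suppose $a_0\in M$ and $d(\tp(a_0/B),t)\leq\eta$. Apply the claim repeatedly, with $D=B$, $c=a_n$, and the condition $d(x,c)<2^{1-n}\eta$. This gives $a_{n+1}\in M$ with $d(a_{n+1},a_n)<2^{1-n}\eta$ and $d(\tp(a_{n+1}/B),t)\leq2^{-n-1}\eta$. The limit of the $a_n$ realizes $t|B$ and lies within $4\eta$ of $a_0$. The claim with a trivial $\psi$ supplies such an $a_0$, which proves the first assertion.

For the second, let $r=\tp(c/B)$. Nonorthogonality gives $D$, $a$ and $e$ as in the claim, with $|\varphi(c,a,e)-d_r\varphi(a,e)|>\gamma$ for some $\varphi$ and some $\gamma>0$. The claim gives $a_0\in M$ and $e'\in B$ satisfying the same inequality, with $\eta$ as small as we like. For small enough $\eta$, the nearby realization of $t|B$ still forks with $c$.
\end{proof}

\begin{cor}\label{weak}
If $p\not\perp q$ and both types are based on a model $N$, then any $c\models p|N$ forks over $N$ with some Morley sequence in $q$ over $N$.
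\end{cor}

\begin{proof}
By Theorem~\ref{boolean}, $\gen p\cap\gen q\neq0$. Let $t$ be special for this band over $N$. Then $t\not\perp p$. Lemma~\ref{realize}, applied in a large saturated model, gives $a\models t|N$ that forks with $c$. The same lemma shows that $t|N$ is realized in $N(I)$, where $I$ is a Morley sequence in $q$ of length $\|N\|^+$. So we may assume that $a\in N(I)$. By domination, $c$ forks with $I$.
\end{proof}

The next corollary takes the place of the three-model lemma.

\begin{cor}\label{hered}
If $N\prec N_1\prec M$ and $\tp(M/N)\in\B$, then $\tp(M/N_1)\in\B$.
\end{cor}

\begin{proof}
The types orthogonal to $\tp(M/N)$ form an $N$-invariant band. By Lemma~\ref{special}, it has a generator $q$ based on $N$. If $I$ is a Morley sequence in $q$ over $N_1$, then $I\ind_NM$ by orthogonality, and so $I\ind_{N_1}M$. By Corollary~\ref{weak}, $\tp(M/N_1)\in q^\perp$. Finally, $q^\perp\subseteq\B$.
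\end{proof}

\begin{thm}\label{absorb}
Let $q$ be $\lambda$-large in $M$, and let $p\in\gen q$ be based on $B\prec M$, where $\|B\|\leq\lambda$. Then $p|B$ is realized in $M$.
\end{thm}

\begin{proof}
Enlarge $B$ so that $q$ is based on it. Let $c\models p|B$, let $I$ be a Morley sequence in $q$ over $Bc$ of length $\lambda^+$, and put $M'=B(cI)$. Then $q$ is $\lambda$-large in $M'$, and $\tp(M'/B)\in\gen q$.

We build a continuous chain of models $B_\alpha\prec M'$ of density at most $\lambda$, together with increasing elementary embeddings $f_\alpha:B_\alpha\to M$. Start with the identity on $B_0=B$. Suppose $c\notin B_\alpha$. By Corollary~\ref{hered}, $r=\tp(c/B_\alpha)$ is a nonalgebraic member of $\gen q$. Let $t$ be special for $\gen r$ over $B_\alpha$. By Lemma~\ref{realize}, some $a\in M'$ realizes $t|B_\alpha$ and forks with $c$ over $B_\alpha$.

Since $f_\alpha$ fixes $B$, the type $f_\alpha(t)$ is special over $f_\alpha(B_\alpha)$ for a band contained in $\gen q$. So its restriction to $f_\alpha(B_\alpha)$ is realized in $M$. Hence $f_\alpha$ extends to $B_{\alpha+1}=B_\alpha(a)$, which we choose inside $M'$.

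The tuple $c$ forks at every step, so $c\in B_\alpha$ for some countable $\alpha$. Then $f_\alpha(c)$ realizes $p|B$.
\end{proof}

\subsection{The structure theorem}

\begin{definition}
$\B_\lambda(M)$ is the band generated by the types that are $\lambda$-large in $M$.
\end{definition}

Countably many $\lambda$-large types generate this band, so their product, which is $\lambda$-large, generates it. Theorem~\ref{absorb} therefore gives:
\begin{equation}\tag{2}
\text{if $B\prec M$, $\|B\|\leq\lambda$ and $p\in S(B)\cap\B_\lambda(M)$, then $M$ realizes $p$.}
\end{equation}
Thus every $\lambda$-large type has a Morley sequence of length $\lambda^+$ in $M$. In particular, $M\prec M'$ implies $\B_\lambda(M)\subseteq\B_\lambda(M')$. The bands $\B_\lambda(M)$ decrease as $\lambda$ increases, and they are $0$ for $\lambda\geq\|M\|$.

\begin{lem}\label{small}
For every infinite $\lambda$ there is $B\prec M$ with $\|B\|\leq\lambda$ and $\tp(M/B)\in\B_\lambda(M)$. In particular, $\|M\|$ is the least $\lambda$ with $\B_\lambda(M)=0$.
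\end{lem}

\begin{proof}
Suppose not, and let $\C=\B_\lambda(M)^\perp$. Build a continuous chain $(B_\alpha)_{\alpha<\lambda^+}$ of submodels of density at most $\lambda$, and $\omega$-tuples $c_\alpha\in B_{\alpha+1}$, such that each $p_\alpha=\tp(c_\alpha/B_\alpha)$ has $\delta_\C(p_\alpha)>0$. For some $\varepsilon>0$, we have $\delta_\C(p_\alpha)>\varepsilon$ on a stationary set $S_0$ of limit ordinals.

By Fact~\ref{omega}(2), each $p_\alpha$ with $\alpha\in S_0$ is arbitrarily close to types based on models $B_\gamma$ with $\gamma<\alpha$. Each $S(B_\gamma)$ has density at most $\lambda$. So Fodor's lemma gives stationary sets $S_0\supseteq S_1\supseteq\cdots$ such that the diameter of $\{p_\alpha:\alpha\in S_n\}$ tends to $0$. These sets converge to a type $p$ based on $M$, and $\delta_\C(p)\geq\varepsilon$.

Let $B\prec M$ have density at most $\lambda$, with $p$ based on $B$. By local character, $c_\alpha\ind_{B_\alpha}B$ for all but at most $\lambda$ many $\alpha$. For such $\alpha$ we have $d(\tp(c_\alpha/B),p)\leq d(p_\alpha,p)$. Hence $p$ is $\lambda$-large, so $p\in\C^\perp$. This contradicts $\delta_\C(p)>0$.
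\end{proof}

\begin{definition}
A \emph{core} of $M$ is a separable $A\prec M$ such that $\tp(M/A)\in\B_{\aleph_0}(M)$ and every $\B_\lambda(M)$ is $A$-invariant.
\end{definition}

Every model has a core. There are only countably many different bands $\B_\lambda(M)$, and each has a generator based on $M$. Take the separable model given by Lemma~\ref{small} and enlarge it to include bases for these generators. By Corollary~\ref{hered}, the result is a core.

\begin{thm}\label{unique}
Let $A$ and $A'$ be cores of $M$ and $M'$. Suppose that $h:A\to A'$ is an isomorphism with $h(\B_\lambda(M))=\B_\lambda(M')$ for every $\lambda$. Then $h$ extends to an isomorphism from $M$ onto $M'$.
\end{thm}

Here $h$ acts on $A$-invariant bands through any automorphism of $\mathfrak C$ extending it.

\begin{proof}
By Lemma~\ref{small}, the two models have the same density $\nu$. If $\nu=\aleph_0$, then $M=A$ and $M'=A'$. So assume that $\nu$ is uncountable.

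Let $\Lambda$ be the countable set of cardinals $\mu$ at which $\B_\mu(M)$ takes a value for the first time. For $\mu\in\Lambda$, choose $B_\mu\prec M$ as in Lemma~\ref{small}, with $B_{\aleph_0}=A$. Necessarily $B_\nu=M$. Fix a dense sequence $(b_{\mu,i})_{i<\mu}$ in $B_\mu$. Choose $B'_\mu\prec M'$ and $b'_{\mu,i}$ in the same way.

We build a continuous increasing sequence of isomorphisms $h_\alpha:M_\alpha\to M'_\alpha$, for $\alpha\leq\nu$, between submodels of density at most $|\alpha|+\aleph_0$. We require $h_0=h$, $b_{\mu,i}\in M_{i+1}$ and $b'_{\mu,i}\in M'_{i+1}$. Then $h_\nu$ is the desired isomorphism.

At stage $\alpha<\nu$, let $\lambda=|\alpha|+\aleph_0$. Take $\mu\in\Lambda$ with $\mu\leq\lambda$ and $\B_\mu(M)=\B_\lambda(M)$. Then $B_\mu\subseteq M_\alpha$, so $\tp(M/M_\alpha)\in\B_\lambda(M)$ by Corollary~\ref{hered}. Let $c$ list the countably many elements of $M$ whose second index is $\alpha$. The image of $\tp(c/M_\alpha)$ under $h_\alpha$ lies in $\B_\lambda(M')$, so by (2) it is realized in $M'$. Thus $h_\alpha$ extends to a model $M_\alpha(c)\prec M$. The same argument in the other direction puts the elements $b'_{\mu,\alpha}$ in the range.
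\end{proof}

\begin{lem}\label{exist}
Let $A$ be a separable model and $K$ a countable set of uncountable cardinals. For $\kappa\in K$, let $I_\kappa$ be a Morley sequence of length $\kappa$ in a type $q_\kappa\in S(A)$, and suppose these sequences are independent over $A$. Then $M=A(\bigcup I_\kappa)$ has $A$ as a core, and $\B_\lambda(M)=\gen{q_\kappa:\kappa>\lambda}$ for every $\lambda$.
\end{lem}

\begin{proof}
Put $\B=\gen{q_\kappa:\kappa>\lambda}$. Clearly $\B\subseteq\B_\lambda(M)$. Let $B=A(\bigcup_{\kappa\leq\lambda}I_\kappa)$ and $M^*=B(\bigcup_{\kappa>\lambda}I_\kappa)$. Then $\|B\|\leq\lambda$ and $\tp(M^*/B)\in\B$. Any $\lambda$-large type of $M^*$ is realized over a submodel that contains $B$ and a base for the type. So it lies in $\B$, by Corollary~\ref{hered}. Since $M$ embeds into $M^*$ over $A$, we get $\B_\lambda(M)\subseteq\B$. Finally, $\tp(M/A)\in\B_{\aleph_0}(M)$ by domination.
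\end{proof}

For uncountable $\kappa$, define the \emph{component of dimension $\kappa$} of $M$ to be
\[
\D_\kappa(M)=\B_\kappa(M)^\perp\cap\bigcap_{\aleph_0\leq\lambda<\kappa}\B_\lambda(M),
\]
and let $K(M)=\{\kappa:\D_\kappa(M)\neq0\}$. The components are pairwise orthogonal, so $K(M)$ is countable. It is an isomorphism invariant of $M$.

Moreover, $\B_\lambda(M)$ is the join of the $\D_\kappa(M)$ with $\kappa>\lambda$. Indeed, a nonzero band $\C\subseteq\B_\lambda(M)$ meets $\D_\kappa(M)$ nontrivially for the least $\kappa$ with $\C\not\subseteq\B_\kappa(M)$.

\begin{thm}\label{structure}
Let $A$ be a core of $M$. For each $\kappa\in K(M)$, the band $\D_\kappa(M)$ has a generator $q_\kappa\in S(A)$. For any choice of these generators, $M$ is constructible over $A\cup\bigcup_{\kappa\in K(M)}I_\kappa$, where $I_\kappa\subseteq M$ is a suitable Morley sequence in $q_\kappa$ of length $\kappa$.
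\end{thm}

\begin{proof}
The components are $A$-invariant, so the generators exist by Lemma~\ref{special}. By Lemma~\ref{exist}, the model $A(\bigcup I_\kappa)$ has core $A$ and the same bands $\B_\lambda$ as $M$. By Theorem~\ref{unique}, it is isomorphic to $M$ over $A$.
\end{proof}

\section{Counting models}

We now drop the assumption of nonmultidimensionality. The next proposition uses only section~3. As in the classical argument, we code a set of cardinals by the dimensions of orthogonal types.

\begin{prop}\label{many}
If $T$ is multidimensional and $\alpha\geq\omega$, then $I(T,\aleph_\alpha)\geq2^{|\alpha|}$.
\end{prop}

\begin{proof}
Let $p$ be a nonalgebraic type orthogonal to $\emptyset$, based on a separable model $C$. Let $X$ be any set of uncountable successor cardinals below $\aleph_\alpha$. There are $2^{|\alpha|}$ such sets. We construct a model $M_X$ of density $\aleph_\alpha$ from which $X$ can be recovered.

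Start with a separable model and run through $\kappa\in X$ in increasing order. Let $N_\kappa$ be the closure of everything built so far, so that $\|N_\kappa\|<\kappa$. Choose a conjugate $(C_\kappa,p_\kappa)$ of $(C,p)$ with $C_\kappa\ind_\emptyset N_\kappa$. Put $M_\kappa=N_\kappa(C_\kappa)(I_\kappa)$, where $I_\kappa$ is a Morley sequence of length $\kappa$ in $p_\kappa$ over $N_\kappa(C_\kappa)$. By Fact~\ref{orth}(4), the types $p_\kappa$ are pairwise orthogonal.

Let $M^0$ be the closure of the union of these models, and put $\mathcal E=\{p_\kappa:\kappa\in X\}^\perp$. This band contains every type that does not fork over $\emptyset$, so it is nonzero. Build a continuous chain $(M^i)_{i<\omega_1}$ as follows. Choose a $d$-dense subset of $\mathcal E\cap S(M^i)$ of size at most $\aleph_\alpha$. Let $M^{i+1}$ be constructible over $M^i$ together with independent Morley sequences of length $\aleph_\alpha$ in all these types. The union $M_X$ has density $\aleph_\alpha$. By Lemma~\ref{closure}, $\tp(M_X/M_\kappa)\in p_\kappa^\perp$ for each $\kappa\in X$.

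Write $\dim r\geq\kappa$ if $M_X$ contains a Morley sequence in $r$ of length $\kappa$ over a separable submodel $E$ on which $r$ is based. We claim that
\[
\kappa\in X\ \text{ and }\ \dim r\geq\kappa^+\quad\Longrightarrow\quad r\perp p_\kappa. \tag{3}
\]
Indeed, $M_X$ then contains a countably infinite Morley sequence $J$ in $r$ over $M_\kappa E$. Any Morley sequence in $p_\kappa$ over $M_\kappa E$ is independent from $EJ$ over $M_\kappa$. So Fact~\ref{orth}(3) applies.

We finish by showing that an uncountable successor cardinal $\kappa<\aleph_\alpha$ belongs to $X$ if and only if some nonalgebraic $r$ with $\dim r\geq\kappa$ is orthogonal to every $s$ with $\dim s\geq\kappa^+$. If $\kappa\in X$, then $r=p_\kappa$ works, by (3).

Suppose that $\kappa\notin X$ and that such an $r$ exists. Let $\mu\in X$. Then $r\perp p_\mu$, by hypothesis if $\mu>\kappa$ and by (3) if $\mu<\kappa$. So $r\in\mathcal E$. Also $r$ is based on some $M^i$. The band $r^\perp$ is $d$-closed and does not contain $r$. Hence $r$ is nonorthogonal to one of the types chosen at stage $i$. That type has dimension at least $\aleph_\alpha\geq\kappa^+$, a contradiction.
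\end{proof}

\begin{thm}\label{spectrum}
Let $\alpha\geq\omega$. If $T$ is multidimensional, then $I(T,\aleph_\alpha)\geq2^{|\alpha|}$. Otherwise let $\mathbb B$ be the algebra of bands. Then:
\begin{enumerate}
\item if $\mathbb B=\{0,1\}$, then $I(T,\aleph_\alpha)=1$;
\item if $\mathbb B$ is finite with at least two atoms, then $|\alpha|\leq I(T,\aleph_\alpha)\leq|\alpha|+2^{\aleph_0}$;
\item if $\mathbb B$ is infinite, then $I(T,\aleph_\alpha)=|\alpha|^{\aleph_0}$.
\end{enumerate}
\end{thm}

These are the cases of Theorem~\ref{intro2}, because a multidimensional theory has infinite orthogonal families by Fact~\ref{orth}(4).

\begin{proof}
The multidimensional case is Proposition~\ref{many}. In case 1, Lemma~\ref{small} gives $\B_\lambda(M)=1$ for every $\lambda<\|M\|$. By (2), every nonseparable model is saturated.

For the upper bounds, Theorem~\ref{unique} shows that $M$ is determined by the set $K(M)$, a core $A$, and the generators $q_\kappa\in S(A)$. Given $K(M)$, there are at most $2^{\aleph_0}$ possibilities for the other data, up to isomorphism. The set $K(M)$ is a countable subset of $\{\aleph_\beta:0<\beta\leq\alpha\}$, and in case 2 it is finite.

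For the lower bounds, fix $n$ pairwise orthogonal nonalgebraic types over a separable model, where $n=2$ in case 2 and $n=\aleph_0$ in case 3. Let $K\subseteq\{\aleph_\beta:0<\beta\leq\alpha\}$ have size at most $n$ and contain $\aleph_\alpha$. Assign distinct types $q_\kappa$ from our family to the members of $K$. The model $M$ of Lemma~\ref{exist} has density $\aleph_\alpha$ and $K(M)=K$. There are $|\alpha|^n$ such sets $K$.
\end{proof}

\section{The Schr\"oder-Bernstein property}

Goodrick \cite{Go} calls a type $p$ \emph{nomadic} if the types $\sigma^n(p)$, for $n<\omega$, are pairwise orthogonal for some automorphism $\sigma$. He shows that the sufficiently saturated models of a classical superstable theory have the SB property exactly when there are no nomadic types (see also \cite{GL}). The following lemma rules out nonalgebraic nomadic types in our setting.

\begin{lem}\label{nomad}
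Let $T$ be nonmultidimensional. If $\sigma\in\Aut(\mathfrak C)$ and $\B$ is a band with $\sigma\B\subseteq\B$, then $\sigma\B=\B$.
\end{lem}

\begin{proof}
Otherwise there is a nonalgebraic $p\in\B\cap(\sigma\B)^\perp$, and the types $\sigma^np$ are pairwise orthogonal. Choose $q\not\perp p$ that does not fork over $\emptyset$. There are a model $D$, tuples $c\models q|D$, $a\models p|D$ and $e\in D$, and a formula $\varphi$, such that $\varphi(c,a,e)\neq d_p\varphi(c,e)$. Choose $\eta>0$ such that this inequality survives any move of $c$ by at most $2\eta$. By Fact~\ref{omega}(3), there is an infinite $S\subseteq\omega$ such that the types $\sigma^nq$, for $n\in S$, are within $\eta$ of each other.

Let $D_0$ be a model containing every $\sigma^nD$, and let $c'$ realize one of these types over $D_0$. For $n\in S$, realize $\sigma^n\tp(ca/D)$ over $D_0$ by $c_na_n$ with $d(c_n,c')\leq\eta$. The tuples $a_n$ are independent over $D_0$, by orthogonality. Put $D_{n+1}=D_n(a_n)$ for $n\in S$, and $D_{n+1}=D_n$ otherwise.

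By Fact~\ref{omega}(2), there are $k$ and $c''$ with $d(c',c'')\leq\eta$ and $c''\ind_{D_k}\bigcup_nD_n$. For $n\in S$ with $n\geq k$, the tuple $a_n$ realizes $\sigma^np|D_kc''$. Hence $\varphi(c'',a_n,\sigma^ne)=d_{\sigma^np}\varphi(c'',\sigma^ne)$. Since $d(c_n,c'')\leq2\eta$, this contradicts the choice of $\eta$.
\end{proof}

The counterexamples below compare a universal model with a less saturated extension of the same density. Goodrick uses this device for strictly stable theories in \cite[section 5]{Go}, where he credits Harrington with simplifying the argument.

\begin{thm}\label{SB}
The $\aleph_1$-saturated models of an $\omega$-stable theory $T$ have the SB property if and only if $T$ is nonmultidimensional.
\end{thm}

\begin{proof}
Suppose $T$ is nonmultidimensional. Let $N\prec M$ be $\aleph_1$-saturated, and suppose that $\sigma(M)\prec N$ for some $\sigma\in\Aut(\mathfrak C)$. Then
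\[
\sigma\B_\lambda(M)\subseteq\B_\lambda(N)\subseteq\B_\lambda(M),
\]
so these bands are equal by Lemma~\ref{nomad}. By saturation, $\B_{\aleph_0}(M)=1$. So any core of $N$ is a core of $M$, and Theorem~\ref{unique} gives $N\cong M$.

Conversely, let $p$ be nonalgebraic and orthogonal to $\emptyset$. Let $D$ be an $\aleph_1$-saturated model of size at most $2^{\aleph_0}$ on which $p$ is based. Take a saturated model $M$ of density $\lambda=(2^{\aleph_0})^+$ with $M\ind_\emptyset D$, and put $N=D[M]$. Then $\|N\|=\lambda$, so $N$ embeds into $M$. But $\tp(N/D)\in p^\perp$, so $N$ omits $p|D$. Thus $N$ is not saturated, and $N\not\cong M$.
\end{proof}

Our last result needs no assumption on the complete continuous theory $T$.

\begin{prop}\label{unstable}
If $T$ is unstable, then its models do not have the SB property.
\end{prop}

\begin{proof}
Put $\lambda_i=\beth_i(|T|+\aleph_1)$ and $\lambda=\lambda_{\omega_2}$. Let $M$ be the union of an elementary chain of length $\omega_2$ whose $i$th term is $\lambda_i^+$-saturated and has size at most $\lambda_{i+1}$. Then $M$ is $\aleph_2$-saturated. Every model of density at most $\lambda$ embeds into $M$: write it as the union of a chain of submodels of density at most $\lambda_i$, and embed these one at a time.

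Let $J$ be a $(2^\lambda)^+$-saturated dense linear order. By instability there are a formula $\varphi$, reals $r<s$, and finite tuples $a_i,b_i$ for $i\in J$, such that $\varphi(a_i,b_j)\leq r$ when $i<j$ and $\varphi(a_i,b_j)\geq s$ when $i>j$.

Build a continuous chain $(M_\gamma)_{\gamma<\omega_1}$ of models of density $\lambda$ with $M_0=M$, and strictly nested intervals $(i_\gamma,i'_\gamma)$ in $J$. We require that $a_{i_\gamma}$ and $a_{i'_\gamma}$ lie in $M_{\gamma+1}$ and have the same type over $M_\gamma$. This is possible because the intersection of the earlier intervals has more than $2^\lambda$ points.

Let $N=\bigcup_\gamma M_\gamma$, and choose $j$ in all the intervals. Then $b_j$ satisfies $\varphi(a_{i_\gamma},y)\leq r$ and $\varphi(a_{i'_\gamma},y)\geq s$ for every $\gamma$. No tuple from $M_\gamma$ satisfies the $\gamma$th pair of conditions. So $N$ is not $\aleph_2$-saturated, and $N\not\cong M$. But $M\prec N$, and $N$ embeds into $M$.
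\end{proof}

Argoty, Berenstein and Cuervo Ovalle \cite{ABC} proved that strictly stable continuous theories also fail the SB property. So a continuous theory with the SB property is superstable.

\end{document}
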